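\documentclass[10pt,reqno,oneside]{amsproc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newcommand{\TT}{\mathbb T}
\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\WW}{\mathbb W}
\newcommand{\LL}{\mathbb L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\sol}{\mathrm{sol}}
\newcommand{\indic}{\mathbf 1}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[A short proof for the stochastic NSE with $L^p$ data]
{A short proof of local existence and uniqueness for the stochastic
Navier-Stokes equations with $L^p$~data}
\author{Claude}
\date{Autonomous unpublished manuscript}

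\begin{abstract}
We give a short proof of the theorem of Kukavica and Xu that the Navier-Stokes
equations on $\TT^3$ with a Lipschitz multiplicative noise have a pathwise unique
local strong solution, obeying the $L^p$ energy inequality, for data in
$L^p(\Omega;L^p)$ with $p>3$. Existence and uniqueness both follow from one
elementary estimate for the stochastic heat equation. The argument also covers $p=3$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec1}

This note concerns the stochastic Navier-Stokes equations (SNSE)
\begin{align}
 &du=\Delta u\,dt-\cP\bigl((u\cdot\nabla)u\bigr)\,dt+\sigma(u)\,d\WW(t),\label{ns1}\\
 &\nabla\cdot u=0,\label{ns2}\\
 &u(0)=u_0\label{ns3}
\end{align}
on $\TT^3=\RR^3/\mathbb Z^3$. Here $\cP$ is the Leray projector, $\WW$ is a
cylindrical Wiener process, and the random datum $u_0$ is divergence-free with zero
average. Kukavica and Xu \cite[Theorem~3.1]{KX1} proved that if $p>3$ and
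$u_0\in L^p(\Omega;L^p)$, then \eqref{ns1}--\eqref{ns3} has a pathwise unique local
strong solution, and that this solution satisfies an $L^p$ energy inequality. Their
proof solves a Galerkin scheme built from rectangular Fourier sums and shows that the
approximations are Cauchy up to stopping times. It then rules out the collapse of
these times, passes to the limit, and reaches unbounded data by partitioning~$\Omega$.

We prove the same theorem with a single application of the contraction principle.
The $L^p$ energy estimate for the heat equation accepts a force $\dv f$ with
$f\in L^2_tL^p_x$, and $u\otimes u$ lies in this space when $u\in L^4_tL^{2p}_x$. In
turn, the energy controls the $L^4_tL^{2p}_x$ norm as soon as $p\geq3$, by
Ladyzhenskaya's inequality. We therefore switch off the nonlinearity once
$\|u\|_{L^4(0,t;L^{2p})}$ exceeds a small level $\delta$. Since this norm vanishes at
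$t=0$, the level may be chosen independently of $u_0$, and the time needed to reach it
is positive. The energy inequality needs no separate proof, as it is the estimate
which drives the contraction. For uniqueness, we apply the same linear estimate, with
the exponent $2$, to $(1-\Delta)^{-1/4}$ of the difference of two solutions.

The only tools from stochastic calculus are It\^o's formula and the
Burkholder-Davis-Gundy inequality in finite dimensions. We use no heat kernel bounds,
no stochastic integration in Banach spaces, no maximal regularity theory, and no
spatial regularization of the nonlinear equation. The argument also gives somewhat
more than \cite{KX1}. It includes $p=3$, it needs no assumption on $\nabla\sigma(u)$
or on the $L^{3p}$ norm of $\sigma(u)$, and it yields uniqueness without assuming that
the competing solutions satisfy the energy inequality (cf.~\cite[Lemma~4.5]{KX1}).

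The mathematical theory of the SNSE begins with \cite{BT}, and local strong solutions
with multiplicative noise and $H^1$ data were constructed in \cite{GZ}. For additive
noise, mild solutions in Lebesgue spaces were obtained in \cite{FRS,MS}. For
multiplicative noise, the range $p>5$ was treated in \cite{KXZ} and the range $p>3$ in
\cite{KX1}. Versions on $\RR^3$, based on a spatial regularization and a Cauchy
argument, appear in \cite{KWX,PK1}. Data in $L^3$ were reached in \cite{KX2,AKX} by
splitting the solution into infinitely many subcritical pieces. Stochastic maximal
regularity \cite{AV1} gives local well-posedness in critical Besov spaces and allows
transport noise \cite{AV2}. The construction closest to ours is that of Podder and
Kumar \cite{PK2}. They obtain local mild solutions in $L^3(\RR^3)$, allowing also
taming and jumps, by a contraction with a cut-off in the accumulated $L^5_{t,x}$ norm.
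Their proof relies on estimates for heat convolutions and on Banach space valued
stochastic integration.

Each of our ingredients has a precedent. Truncation by a running space-time norm is
due to de~Bouard and Debussche \cite{BD}, and it is used at a small level for critical
parabolic problems in \cite{AV1}. In the deterministic theory, contraction in mixed
Lebesgue norms goes back to \cite{FJR}, while closing an $L^4_t$ contraction by an
energy estimate is a standard approach to $\dot H^{1/2}$ data \cite[Chapter~5]{BCD}.
Our linear estimate is a variant of those in \cite{Kr,KXZ,KX2}, and we prove it in
full. The uniqueness proof is a stochastic version of the $H^{-1/2}$ argument
(see Marchand and Paicu \cite{MP} and \cite[Chapter~5]{BCD}) for the deterministic
uniqueness theorem in $C_tL^3_x$ of \cite{FLT}. What we add is the observation that,
with the pair of norms $L^4_tL^{2p}_x$ and $L^2_tL^p_x$, the energy estimate alone
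proves the whole theorem.

Section~\ref{sec2} fixes the notation and the notion of solution.
Section~\ref{sec3} contains the hypotheses, the main theorem, and the linear estimate.
The theorem is proven in Section~\ref{sec4}.

\section{Notation and preliminaries}\label{sec2}

\subsection{Basic notation}
Throughout, $p\in[3,\infty)$ is fixed, and $C$ is a constant which depends at most on
$p$, unless a subscript indicates otherwise. We write $\|\cdot\|_q$ for the
$L^q(\TT^3)$ norm of a function with values in any separable Hilbert space, and
$(\cdot,\cdot)$ for the $L^2$ pairing. Let $J^s=(1-\Delta)^{s/2}$, so that
$\|h\|_{H^1}^2=\|Jh\|_2^2=\|h\|_2^2+\|\nabla h\|_2^2$. The operator $\cP$ is the
orthogonal projection in $L^2$ onto the divergence-free fields with zero average. It
commutes with derivatives and with $J^s$, and we set $L^q_\sol=\cP L^q$.

For matrices, our conventions are $(u\otimes v)_{ij}=u_iv_j$,
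$(\nabla\phi)_{ij}=\partial_i\phi_j$, and $(\dv f)_j=\sum_i\partial_if_{ij}$, with
$\cP$ acting on each row. Thus $\cP((u\cdot\nabla)u)=\dv\cP(u\otimes u)$ if
$\nabla\cdot u=0$.

We use three classical facts: the Calder\'on-Zygmund bound
\begin{equation}\label{cz}
 \|\cP h\|_q\leq C_q\|h\|_q,\qquad 1<q<\infty,
\end{equation}
Ladyzhenskaya's inequality
\begin{equation}\label{lad}
 \|h\|_4\leq C\|h\|_2^{1/4}\|h\|_{H^1}^{3/4},
\end{equation}
and the Sobolev embedding $H^{1/2}\subset L^3$ together with its dual,
\begin{equation}\label{sob}
 \|h\|_3\leq C\|J^{1/2}h\|_2,\qquad \|J^{-1/2}h\|_2\leq C\|h\|_{3/2}.
\end{equation}

For $q\geq2$ and $a\in\RR$, let $\psi_q(a)=|a|^{q/2-1}a$. Given a time-dependent
field $v$, define
\[
 \cE_q(v;t)=\sup_{0\leq s\leq t}\|v(s)\|_q^q
   +\sum_j\int_0^t\|\nabla\psi_q(v_j)\|_2^2\,ds,
 \qquad
 [v]_t=\Bigl(\int_0^t\|v\|_{2p}^4\,ds\Bigr)^{1/4}.
\]
Note that $\psi_2(v_j)=v_j$. Also, since $|\nabla|h||=|\nabla h|$ a.e.\ for real
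$h\in H^1$, we have
\begin{equation}\label{sign}
 \|\nabla(|v_j|^{q/2})\|_2=\|\nabla\psi_q(v_j)\|_2
 \qquad\text{whenever }\psi_q(v_j)\in H^1.
\end{equation}

\begin{Lemma}\label{Lemb}
If $0<T\leq1$, then $[v]_T^p\leq C\cE_p(v;T)$.
\end{Lemma}

\begin{proof}[Proof of Lemma~\ref{Lemb}]
Let $\cE=\cE_p(v;T)$ and $h=\psi_p(v_j)$. Both $\sup_{t\leq T}\|h\|_2^2$ and
$\int_0^T\|h\|_{H^1}^2\,dt$ are at most $\cE$. Since $4p/3\geq4$ and $T\leq1$,
H\"older's inequality and \eqref{lad} give
\[
 [v_j]_T^{4p/3}\leq\int_0^T\|v_j\|_{2p}^{4p/3}\,dt=\int_0^T\|h\|_4^{8/3}\,dt
 \leq C\int_0^T\|h\|_2^{2/3}\|h\|_{H^1}^2\,dt\leq C\cE^{4/3}.\qedhere
\]
\end{proof}

\subsection{Stochastic preliminaries}
Fix a stochastic basis $(\Omega,\mathcal F,(\mathcal F_t)_{t\geq0},\PP)$ satisfying
the usual conditions and, on it, a cylindrical Wiener process
$\WW=\sum_kW_k\mathbf e_k$ over a separable Hilbert space $\mathcal H$. Let $\LL^q$ be
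the space of $L^q$ functions on $\TT^3$ whose values are Hilbert-Schmidt operators
from $\mathcal H$ to $\RR^3$. Thus $|g(x)|^2=\sum_k|g(x)\mathbf e_k|^2$ for
$g\in\LL^q$. We write $g\in\LL^q_\sol$ if, in addition, $g\mathbf e_k\in L^q_\sol$
for all $k$. All these spaces are separable, so a process with values in one of them is
progressively measurable exactly when its Fourier coefficients are.

Let $\tau$ be a stopping time. We say that $v$ solves
\begin{equation}\label{heat}
 dv=(\Delta v+\dv f)\,dt+g\,d\WW,\qquad v(0)=v_0
\end{equation}
on $[0,\tau]$ if $v(\cdot\wedge\tau)$ is adapted and continuous in $L^2$ and if, for
each $\phi\in C^\infty(\TT^3;\RR^3)$, almost surely
\begin{equation}\label{weak}
 (v(t\wedge\tau),\phi)=(v_0,\phi)
 +\int_0^{t\wedge\tau}\bigl((v,\Delta\phi)-(f,\nabla\phi)\bigr)\,ds
 +\int_0^{t\wedge\tau}(g,\phi)\,d\WW,\qquad t\geq0.
\end{equation}
The following two notions are those of \cite{KX1}.

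\begin{definition}[Local strong solution]\label{D1}
A local strong solution of \eqref{ns1}--\eqref{ns3} consists of an almost surely
positive stopping time $\tau$ and a process $u$ such that
$u(\cdot\wedge\tau)\in L^p(\Omega;C([0,T];L^p_\sol))$ for all $T>0$ and $u$ solves
\eqref{heat} on $[0,\tau]$ with $v_0=u_0$, $f=-\cP(u\otimes u)$, and $g=\sigma(u)$.
\end{definition}

\begin{definition}[Pathwise uniqueness]\label{D2}
Pathwise uniqueness means that any two local strong solutions $(u,\tau)$ and
$(v,\eta)$ with the same $u_0$ and $\WW$ almost surely coincide on all of
$[0,\tau\wedge\eta]$.
\end{definition}

\section{Assumptions and the main result}\label{sec3}

We place two conditions on the noise coefficient:
\begin{enumerate}
\item (solenoidal range) $\sigma$ maps $L^p_\sol$ into $\LL^p_\sol$;
\item (Lipschitz bounds) there is a constant $K$ such that
\begin{equation}\label{lip}
 \|\sigma(u)-\sigma(v)\|_r\leq K\|u-v\|_r,\qquad u,v\in L^p_\sol,\quad r\in\{2,p\}.
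\end{equation}
\end{enumerate}
Both are among the hypotheses of \cite[Theorem~3.1]{KX1}. By increasing $K$, we may
assume that $K\geq1$ and $\|\sigma(0)\|_p\leq K$.

\begin{Theorem}[Local strong solution]\label{main}
Let $p\geq3$, let $\sigma$ satisfy the two conditions above, and let
$u_0\in L^p(\Omega;L^p_\sol)$ be $\mathcal F_0$-measurable. Then
\eqref{ns1}--\eqref{ns3} has a local strong solution $(u,\tau)$ with
\begin{equation}\label{energy}
 \EE\biggl[\sup_{0\leq s\leq\tau}\|u(s)\|_p^p
 +\int_0^\tau\sum_j\int_{\TT^3}\bigl|\nabla(|u_j|^{p/2})\bigr|^2\,dx\,ds\biggr]
 \leq C\,\EE\bigl[\|u_0\|_p^p+1\bigr],
\end{equation}
where $C$ depends only on $p$. Moreover, pathwise uniqueness holds.
\end{Theorem}

The proof rests on the next lemma, which we use with $q=p$ for existence and with
$q=2$ for uniqueness.

\begin{Lemma}\label{Lheat}
Let $q\in[2,\infty)$ and $T\in(0,\infty)$. Let $v_0$ be $\mathcal F_0$-measurable,
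let $f$ and $g$ be progressively measurable, and assume that
\[
 \EE\bigl[\|v_0\|_q^q+A_T^q\bigr]<\infty,\qquad\text{where}\quad
 A_t=\Bigl(\int_0^t\bigl(\|f\|_q^2+\|g\|_q^2\bigr)\,ds\Bigr)^{1/2}.
\]
Then \eqref{heat} has a solution $v$ on $[0,T]$ with paths in $C([0,T];L^q)$, and
\begin{equation}\label{lin}
 \EE\,\cE_q(v;t)\leq C_q\,\EE\bigl[\|v_0\|_q^q+A_t^q\bigr],\qquad 0\leq t\leq T.
\end{equation}
If $\rho\leq T$ is a stopping time, then every solution on $[0,\rho]$ agrees with $v$
there almost surely.
\end{Lemma}

\begin{proof}[Proof of Lemma~\ref{Lheat}]
By \eqref{weak}, the $m$-th Fourier coefficient of the difference of two solutions on
$[0,\rho]$ satisfies $y'=-4\pi^2|m|^2y$ and $y(0)=0$, so it vanishes. This proves the
last assertion, and it also reduces \eqref{lin} to the case $t=T$. The components of
\eqref{heat} are decoupled, so we may take $v$ to be scalar and $f$ to be a vector.

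Assume first that $v_0$, $f$, and $g$ are trigonometric polynomials in $x$ of degree
at most $n$. Then \eqref{heat} is a linear equation in the finite-dimensional space of
such polynomials, and it is solved by
\[
 v(t)=e^{t\Delta}\Bigl(v_0+\int_0^te^{-s\Delta}\dv f\,ds
      +\int_0^te^{-s\Delta}g\,d\WW\Bigr).
\]
By the Burkholder-Davis-Gundy (BDG) inequality, $V=\sup_{t\leq T}\|v(t)\|_q$
satisfies $\EE V^q<\infty$. The function $\|\cdot\|_q^q$ is $C^2$ on this
finite-dimensional space, so It\^o's formula and an integration by parts yield
\[
 \|v(t)\|_q^q=\|v_0\|_q^q+\frac{q(q-1)}2\int_0^t\!\int_{\TT^3}
 |v|^{q-2}\bigl(|g|^2-2f\cdot\nabla v-2|\nabla v|^2\bigr)\,dx\,ds+N_t,
\]
where $N_t=q\int_0^t(g,|v|^{q-2}v)\,d\WW$. We have
$-2f\cdot\nabla v\leq|f|^2+|\nabla v|^2$ and
$|\nabla\psi_q(v)|^2=\frac{q^2}4|v|^{q-2}|\nabla v|^2$, with
$\frac{q^2}4\leq\frac{q(q-1)}2$. Hence H\"older's inequality gives
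\[
 \|v(t)\|_q^q+\int_0^t\|\nabla\psi_q(v)\|_2^2\,ds
 \leq\|v_0\|_q^q+C_qV^{q-2}A_T^2+N_t,
 \qquad
 \langle N\rangle_T^{1/2}\leq qV^{q-1}A_T.
\]
By the BDG and Young inequalities,
\[
 \EE\,\cE_q(v;T)\leq C_q\,\EE\bigl[\|v_0\|_q^q+V^{q-2}A_T^2+V^{q-1}A_T\bigr]
 \leq\tfrac12\EE V^q+C_q\,\EE\bigl[\|v_0\|_q^q+A_T^q\bigr].
\]
Absorbing the finite term $\frac12\EE V^q$ on the left, we obtain \eqref{lin}.

For general data, let $v^n$ be the solution corresponding to the $n$-th Fej\'er means
of $v_0$, $f$, and $g$. As the Fej\'er kernel is a positive approximate identity,
these means do not increase $\|\cdot\|_q$ and converge in this norm, also for Hilbert
space valued functions. We apply \eqref{lin} to $v^n-v^m$ and use dominated
convergence. It follows that $v^n$ converges in $L^q(\Omega;C([0,T];L^q))$ to an
adapted process $v$, and the linear identity \eqref{weak} passes to the limit. Next,
the bound $|\psi_q(a)-\psi_q(b)|\leq\frac q2(|a|+|b|)^{q/2-1}|a-b|$ and H\"older's
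inequality show that $\psi_q(v^n)\to\psi_q(v)$ in
$L^2(\Omega\times[0,T]\times\TT^3)$. The gradients $\nabla\psi_q(v^n)$ are bounded in
this space, so they converge weakly to $\nabla\psi_q(v)$. Now \eqref{lin} for $v$
follows from the weak lower semicontinuity of the norm.
\end{proof}

\section{Existence and uniqueness of a local strong solution}\label{sec4}

Let $\delta\in(0,1]$. For a field $u$ with $[u]_T<\infty$, define the truncation
\[
 \tilde u(t)=\theta_u(t)u(t),\qquad
 \theta_u(t)=\min\bigl\{1,\,(2-[u]_t/\delta)_+\bigr\},\qquad 0\leq t\leq T.
\]
Thus $\tilde u(t)=u(t)$ as long as $[u]_t\leq\delta$. If $u$ is a progressively
measurable process, then $[u]_t$ is continuous and adapted, and so $\tilde u$ is
progressively measurable too.

\begin{Lemma}\label{Lcut}
If $[u]_T$ and $[v]_T$ are finite, then $[\tilde u]_T\leq2\delta$ and
$[\tilde u-\tilde v]_T\leq3[u-v]_T$.
\end{Lemma}

\begin{proof}[Proof of Lemma~\ref{Lcut}]
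Let $t_u=\max\{t\leq T:[u]_t\leq2\delta\}$. Then $\theta_u=0$ on $(t_u,T]$, which
gives the first bound. For the second, assume by symmetry that $t_u\leq t_v$, and
write
\[
 \tilde u-\tilde v=\theta_u(u-v)+(\theta_u-\theta_v)v.
\]
The factor $\theta_u-\theta_v$ vanishes on $(t_v,T]$, and its modulus is at most
$[u-v]_T/\delta$ by the triangle inequality for $[\,\cdot\,]_t$. Since
$[v]_{t_v}\leq2\delta$, the claim follows.
\end{proof}

We now solve the truncated equation
\begin{equation}\label{trunc}
 du=\bigl(\Delta u-\dv\cP(\tilde u\otimes\tilde u)\bigr)\,dt+\sigma(\tilde u)\,d\WW,
 \qquad u(0)=u_0.
\end{equation}

\begin{Lemma}\label{Lfix}
Under the assumptions of Theorem~\ref{main}, there is $\delta\in(0,1]$, depending only
on $p$, with the following property. For $T=(\delta/K)^4$, the equation \eqref{trunc}
has a solution $u$ on $[0,T]$ with paths in $C([0,T];L^p_\sol)$, and
\begin{equation}\label{trbound}
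 \EE\bigl[\,[u]_T^p+\cE_p(u;T)\bigr]\leq C\,\EE\bigl[\|u_0\|_p^p+1\bigr].
\end{equation}
\end{Lemma}

\begin{proof}[Proof of Lemma~\ref{Lfix}]
Let $\delta\in(0,1]$ and $T=(\delta/K)^4\leq1$. Denote by $X$ the Banach space of
progressively measurable elements of $L^p(\Omega;L^4(0,T;L^{2p}_\sol))$, so that
$\|u\|_X^p=\EE\bigl[[u]_T^p\bigr]$. For $u\in X$, set
\[
 f_u=-\cP(\tilde u\otimes\tilde u),\qquad g_u=\sigma(\tilde u).
\]
With $Y=L^2(0,T;L^p)$, H\"older's inequality gives, for any fields $a$ and $b$,
\[
 \|a\otimes b\|_Y\leq[a]_T[b]_T,\qquad K\|a\|_Y\leq KT^{1/4}[a]_T=\delta[a]_T.
\]
Also, $\|\sigma(0)\|_Y\leq KT^{1/2}\leq\delta^2$. Therefore, by \eqref{cz},
\eqref{lip} with $r=p$, and Lemma~\ref{Lcut}, almost surely
\begin{align}
 \|f_u\|_Y+\|g_u\|_Y
   &\leq C[\tilde u]_T^2+\delta[\tilde u]_T+\delta^2\leq C,\label{data1}\\
 \|f_u-f_v\|_Y+\|g_u-g_v\|_Y
   &\leq C\bigl([\tilde u]_T+[\tilde v]_T+\delta\bigr)[\tilde u-\tilde v]_T
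    \leq C\delta[u-v]_T.\label{data2}
\end{align}

Let $\Phi(u)$ be the solution of \eqref{heat} with the data $(u_0,f_u,g_u)$, given by
Lemma~\ref{Lheat} with $q=p$. Replacing $\phi$ by $\cP\phi$ in \eqref{weak}, we see
that $\cP\Phi(u)$ solves the same linear problem, whence $\cP\Phi(u)=\Phi(u)$. By
Lemma~\ref{Lemb}, \eqref{lin}, and \eqref{data1},
\begin{equation}\label{self}
 \|\Phi(u)\|_X^p\leq C\,\EE\,\cE_p(\Phi(u);T)\leq C\,\EE\bigl[\|u_0\|_p^p+1\bigr],
\end{equation}
so $\Phi$ maps $X$ into itself. The difference $\Phi(u)-\Phi(v)$ solves \eqref{heat}
with the data $(0,f_u-f_v,g_u-g_v)$. Hence Lemma~\ref{Lemb}, \eqref{lin}, and
\eqref{data2} give
\[
 \|\Phi(u)-\Phi(v)\|_X\leq C\delta\|u-v\|_X.
\]
Fix $\delta$ so that $C\delta\leq1/2$. Then $\Phi$ has a fixed point $u\in X$, which
we identify with its continuous representative $\Phi(u)$. It solves \eqref{trunc}, and
\eqref{trbound} follows from \eqref{self}.
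\end{proof}

We turn to uniqueness. Apart from the equation, the only property of the solutions
used here is that their paths are continuous in $L^3$.

\begin{Lemma}\label{Luniq}
Under the assumptions of Theorem~\ref{main}, pathwise uniqueness holds.
\end{Lemma}

\begin{proof}[Proof of Lemma~\ref{Luniq}]
Let $(u,\tau)$ and $(v,\eta)$ be local strong solutions, let $T>0$ be arbitrary, and
put $\zeta=\tau\wedge\eta\wedge T$. On $[0,\zeta]$, write
\[
 w=u-v,\qquad b=|u|+|v|,\qquad G=u\otimes u-v\otimes v=w\otimes u+v\otimes w.
\]
Let $\varepsilon>0$ be a constant to be fixed below. For $M\in\mathbb N$, consider the
stopping time
\[
 \rho=\rho_M=\zeta\wedge
 \inf\bigl\{t\geq0:\|(b(t\wedge\zeta)-M)_+\|_3\geq\varepsilon\bigr\}.
\]
The functions $t\mapsto\|(b(t)-M)_+\|_3$ are continuous on $[0,\zeta]$ and decrease to
zero as $M\to\infty$. By Dini's theorem, almost surely $\rho_M=\zeta$ for all large
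$M$. It thus suffices to show, for each fixed $M$, that $w=0$ on $[0,\rho]$ almost
surely.

Since $|G|\leq b|w|$ and $|w|\leq b\leq(b-M)_++M$, for $t<\rho$ we have
\[
 \|G\|_{3/2}\leq\varepsilon\|w\|_3+M\|w\|_2,\qquad \|w\|_3\leq\varepsilon+M.
\]
Define, on $[0,T]$,
\[
 f=-\indic_{\{t<\rho\}}\,\cP J^{-1/2}G,\qquad
 g=\indic_{\{t<\rho\}}\,J^{-1/2}\bigl(\sigma(u)-\sigma(v)\bigr).
\]
By \eqref{sob} and \eqref{lip} with $r=2$,
\begin{equation}\label{fg}
 \|f\|_2^2+\|g\|_2^2
 \leq\indic_{\{t<\rho\}}\bigl(C\varepsilon^2\|w\|_3^2+C_{M,K}\|w\|_2^2\bigr),
\end{equation}
and the right-hand side is bounded on $\Omega\times[0,T]$. Hence Lemma~\ref{Lheat}
with $q=2$ provides a solution $z$ of \eqref{heat} on $[0,T]$ with the data $(0,f,g)$,
and $\EE\,\cE_2(z;T)<\infty$.

Testing the equations for $u$ and $v$ with $J^{-1/2}\phi$ shows that $J^{-1/2}w$
solves the same linear problem on $[0,\rho]$. Therefore $w=J^{1/2}z$ on $[0,\rho]$. At
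almost every time in this interval, we then have
\[
 \|w\|_3\leq C\|z\|_{H^1},\qquad \|w\|_2^2=(z,Jz)\leq\|z\|_2\|z\|_{H^1},
\]
where the first inequality is \eqref{sob}. By Young's inequality, the right-hand side
of \eqref{fg} is thus at most
$C\varepsilon^2\|\nabla z\|_2^2+C_{\varepsilon,M,K}\|z\|_2^2$. Now \eqref{lin} yields,
for all $t\leq T$,
\[
 \EE\Bigl[\sup_{0\leq s\leq t}\|z\|_2^2+\int_0^t\|\nabla z\|_2^2\,ds\Bigr]
 \leq C_0\varepsilon^2\,\EE\int_0^t\|\nabla z\|_2^2\,ds
 +C_{\varepsilon,M,K}\int_0^t\EE\|z\|_2^2\,ds,
\]
where $C_0$ is an absolute constant and all the terms are finite. With
$\varepsilon=C_0^{-1/2}$, the gradient terms cancel, and Gr\"onwall's lemma gives
$z=0$ on $[0,T]$ almost surely. Thus $w=0$ on $[0,\rho]$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $\delta$, $T$, and $u$ from Lemma~\ref{Lfix}, and set
\[
 \tau=T\wedge\inf\bigl\{t\in[0,T]:[u]_t\geq\delta\bigr\}.
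\]
The process $[u]_t$ is adapted and starts from zero. It is almost surely finite by
\eqref{trbound}, and hence continuous. Therefore $\tau$ is a stopping time with
$\PP(\tau>0)=1$. On $[0,\tau]$ we have $\tilde u=u$, so $(u,\tau)$ is a local strong
solution of \eqref{ns1}--\eqref{ns3}. The inequality \eqref{energy} follows from
\eqref{trbound} and \eqref{sign}, and pathwise uniqueness is Lemma~\ref{Luniq}.
\end{proof}

\end{document}
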